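\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\U}{\mathrm U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title[Kepler problems with monopoles on superspaces]
{Quantum Kepler problems with magnetic monopoles on superspaces of arbitrary superdimension}
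\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Kepler problem on $\R^{D|2n}$ is coupled to a monopole with gauge superalgebra $osp(D-1|2n)$. The system is shown to have an $osp(2,D+1|2n)$ dynamical supersymmetry exactly when the gauge module satisfies a quadratic identity. For every such module, and every value of $D-2n$, all bound states are determined. They form an irreducible module over the dynamical superalgebra if and only if an explicit number $\tau$ is positive, and each energy level is then irreducible over $osp(D+1|2n)$. If $\tau\le0$, the Hamiltonian has Jordan blocks. The monopoles of finite rank are classified, and all the nontrivial ones have $\tau>0$. This extends a theorem of R.~B.~Zhang, which concerns the case of no monopole and $D>2n+1$.
\end{abstract}

\maketitle

\section{Introduction}

The hydrogen atom stays soluble when its nucleus carries a magnetic charge and a suitable inverse square potential is added \cite{MC,Zw}. Barut and Bornzin \cite{BB} explained this by an $so(2,4)$ dynamical symmetry. Meng \cite{M1} defined such MICZ-Kepler problems on $\R^D$ by means of $so(D-1)$ monopoles. Their bound states form irreducible highest weight modules of $so(2,D+1)$, as was proved in \cite{MZ} for odd $D$ and in \cite{M2} for even $D$.

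Zhang \cite{Z} solved the Kepler problem on the superspace $\R^{D|2n}$ under two restrictions: there is no monopole, and the superdimension $d=D-2n$ is at least $2$. He showed that the bound states form an irreducible $osp(2,D+1|2n)$-module whose energy levels are irreducible under $osp(D+1|2n)$, and he raised the problem of including monopoles. Since then, invariant Schr\"odinger equations on superspace have been studied in \cite{CDS,CD}, and spherical harmonics have been described for all $d$ in \cite{C}. Zhang's module has become part of the theory of minimal representations, with a Schr\"odinger model \cite{BF} and a Fock model \cite{BCD}. These works deal with scalar wave functions. We know of no treatment of the monopole problem for $n>0$.

In this paper we remove both restrictions. A monopole is given by an irreducible $osp(D-1|2n)$-module $S$, possibly of infinite dimension. Theorem \ref{dynamical} shows that the dynamical supersymmetry exists precisely when $S$ satisfies the quadratic identity \eqref{quadratic}. Such an $S$ has a magnetic charge $\mu\in\frac12\Z_+$, where $\Z_+=\{0,1,\dots\}$, and the problem is governed by
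\begin{equation}\label{tau}
\tau=\begin{cases}
\mu+\frac{d-1}2,& D\text{ even},\\[2pt]
\max\left(\mu+\frac{d-1}2,\ 1-\mu\right),& D\text{ odd}.
\end{cases}
\end{equation}
Our main results are Theorems \ref{main-rep} and \ref{main-spec}. The bound state energies are $-1/(2N^2)$, where $N$ runs through the positive elements of $\tau+\Z_+$. If $\tau>0$, both of Zhang's irreducibility statements hold. If $\tau\le0$, the bound states are not stable under the dynamical superalgebra, and the Hamiltonian has Jordan blocks. The Appendix shows that, for finite dimensional $S$, the second alternative occurs only when $S$ is trivial and $d\in\{0,-2,-4,\dots\}$. Even without a monopole the range of \cite{Z} is enlarged, to all odd $d\le1$; there the energies are $-\frac12,-\frac18,-\frac1{18},\dots$, independently of $d$.

Several ideas are taken from earlier work. The rescaling of eigenfunctions comes from \cite{BB,Z}. For $n=0$ the quadratic identity is Meng's representation relation \cite{M1,M3}. It is also the condition for a massless Poincar\'e representation to be conformal \cite{S,AL}, which suggests the light cone coordinates used below. Our second order generators are versions with spin of the Bessel operators in \cite{BF}, and the use of a Cayley transform follows \cite{HKMO,BCD}. The solutions in \cite{MZ,M2,Z} rely on unitarity or on a decomposition into spherical harmonics, and neither is available in our generality. We replace them by a direct proof of irreducibility (Proposition \ref{irred}) and a computation of the minimal polynomial of the angular operator (Lemma \ref{angular}).

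\section{Quantum Kepler problem with a monopole}

\subsection{Generalities}

Let $D\ge3$ and $n\ge0$ (for $D=2$ see Remark \ref{two}), and put
\[
d=D-2n,\qquad m=d-1 .
\]
Write $X^a$ for the coordinates of $\R^{D|2n}$, the first $D$ being even, and $\eta$ for the standard orthosymplectic metric. The function $R=(X^aX_a)^{1/2}$ is defined on the complement $\R^{D|2n}_*$ of the origin by a finite Taylor expansion in the odd coordinates. Tensor indices $i,j,k$ take all values except the even value $D$. They label a basis $v_i$ of $V=\C^{D-1|2n}$, which has superdimension $m$.

Modules and submodules are $\Z_2$-graded and brackets are supercommutators. Tensor formulae are written as if all indices were even, and are to be read with the Koszul sign rule. Equivalently, they are identities between maps of superspaces built from the graded flip, the form and its inverse. In particular the full contraction of $\eta_{ij}$ is $m$. Orthosymplectic algebras are spanned by the maps
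\[
u\wedge v:\ w\longmapsto\langle v,w\rangle u-\langle u,w\rangle v,
\]
and $[Y,u\wedge v]=Yu\wedge v+u\wedge Yv$. We denote by $\fh\subset\fk\subset\fl$ the complexifications of $osp(D-1|2n)\subset osp(D|2n)\subset osp(1,D|2n)$.

Away from the negative $D$-axis we use the coordinates $t=\frac12(R+X^D)$ and $y^i=X^i/(2t)$. With $y^2=y^iy_i$ and $q=1+y^2$,
\[
X^i=2ty^i,\qquad X^D=t(1-y^2),\qquad R=tq .
\]
We write $\partial_i$ for $\partial/\partial y^i$ at fixed $t$, and $\partial^2=\partial^i\partial_i$. The Euler operator is $E=t\,\partial/\partial t$. The point $t=1$, $y=0$ is called $o$.

\subsection{The Hamiltonian and its bound states}

A \emph{gauge module} is an irreducible $\fh$-module $S$ whose restriction to $so(D-1)$ is a sum of finite dimensional representations of $\Spin(D-1)$. Let $S_{uv}$ be the action of $u\wedge v$, and $S_{ij}=S_{v_iv_j}$.

The map $X\mapsto(R,X)$ identifies $\R_*^{D|2n}$ with the forward light cone in $\R^{1,D|2n}$. The cone is homogeneous under the Harish-Chandra pair $(\fl,\Spin_0(1,D))$. (The factor $sp(2n)$ fixes the underlying manifold and need not be exponentiated.) The isotropy algebra of $o$ is $\fh\ltimes V$. Let $V$ act on $S$ by zero, and let $\cS$ be the associated homogeneous bundle. It is pulled back from the supersphere, so $E$ acts on its sections and commutes with $\fl$. Over the dense chart above, sections are $S$-valued functions of $(t,y)$, and $\fl$ acts by the usual operators of a conformal induced representation \cite{MS}:
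\begin{equation}\label{lorentz}
\begin{aligned}
P_i&=\partial_i,& J_{ij}&=y_i\partial_j-y_j\partial_i+S_{ij},\\
Z&=E-y^k\partial_k,\qquad& K_i&=y^2\partial_i+2y_iZ-2S_{ij}y^j .
\end{aligned}
\end{equation}
The $P_i$ supercommute, as do the $K_i$, and $[P_j,K_i]=2\eta_{ij}Z-2J_{ij}$. The subalgebra $\fk$ is spanned by the $J_{ij}$ and $J_{Di}=-J_{iD}=\frac12(P_i-K_i)$.

The monopole is the $\fk$-invariant connection $\nabla_b=R^{-2}(X_bE+X^aJ_{ab})$ on $\cS$. By \eqref{lorentz}, in the chart
\begin{equation}\label{connection}
\nabla_D=\frac{\partial}{\partial X^D},\qquad
\nabla_i=\frac{\partial}{\partial X^i}-\frac{S_{ij}X^j}{R(R+X^D)} .
\end{equation}
For $n=0$ this is the generalised Dirac monopole of \cite{M1}. Given a constant $c$, we study
\begin{equation}\label{hamiltonian}
H=-\frac12\nabla^a\nabla_a+\frac{c}{2R^2}-\frac1R .
\end{equation}

Polar coordinates on $\R^{D|2n}_*$ consist of $R$, the direction $\omega\in\mathbb S^{D-1}$ of the even part of $X$, and the odd functions $\xi^a=X^a/R$ $(a>D)$. In these coordinates a section of $\cS$ is a family, indexed by $R>0$, of sections of a $\Spin(D)$-homogeneous bundle over $\mathbb S^{D-1}$ with fibre $\Lambda[\xi]\otimes S$. All sections are assumed smooth, with values in a homogeneous subbundle of finite rank. Let $\Gamma$ be the space of $\Spin(D)$-finite sections that are independent of $R$. The space of all $\Spin(D)$-finite sections is then $C^\infty(0,\infty)\otimes\Gamma$.

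A \emph{bound state} is a solution of $H\Psi=\cE\Psi$ with $\cE<0$ such that
\begin{equation}\label{bounded}
R^{d/2-1}\Psi\ \text{ is bounded in polar coordinates.}
\end{equation}

\begin{remark}
Near the origin the radial solutions behave like $R^{1-d/2\pm\nu}$ with $\nu\ge0$, one of them acquiring a logarithm when $\nu=0$. Condition \eqref{bounded} selects the smaller one, as the Friedrichs extension on $L^2(R^{d-1}dR)$ does. By Lemma \ref{radial}, it gives exactly the Laguerre eigenfunctions of \cite{MZ,M2,Z} in the cases treated there. All our statements about bound states refer to this boundary condition.
\end{remark}

\subsection{Algebraic formulation}

Set
\[
T=E+\frac m2,\qquad B=R\nabla^a\nabla_a-\frac cR,\qquad h=\frac12(R-B).
\]
In the coordinates $(R,y)$ the flat metric is $dR^2+4R^2q^{-2}dy^idy_i$, its volume density is $(2R/q)^m$, and the connection form of \eqref{connection} is $-2q^{-1}S_{ij}y^jdy^i$. The $y^i$-derivative at fixed $R$ is $\partial_i-2q^{-1}y_iE$. Therefore
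\begin{equation}\label{polar}
R^2\nabla^a\nabla_a=E(E+m-1)+\frac{q^2}4\cD^i\cD_i-\frac{(m-2)q}2\,y^i\cD_i,
\end{equation}
where $\cD_i=\partial_i-2q^{-1}G_i$ and $G_i=y_iE+S_{ij}y^j$. The last two terms act along the supersphere. Hence
\begin{equation}\label{Omega}
RB=\left(T-\tfrac12\right)^2-\Omega
\end{equation}
for a $\fk$-invariant operator $\Omega$ on the supersphere. It follows that
\begin{equation}\label{sl2}
[T,R]=R,\qquad[T,B]=-B,\qquad[B,R]=2T .
\end{equation}

For $N>0$, let $\cH_N$ be the space of solutions of $h\Phi=N\Phi$ that satisfy \eqref{bounded}.

\begin{lemma}\label{tilt}
The substitution $\Phi(X)=\Psi(NX)$ identifies the bound states of energy $-1/(2N^2)$ with $\cH_N$.
\end{lemma}

\begin{proof}
After multiplication by $R$, the eigenvalue equation reads $\frac12(N^{-2}R-B)\Psi=\Psi$. Now use that $R$ and $B$ are homogeneous of degrees $1$ and $-1$.
\end{proof}

Following \cite{BB,Z}, we regard $\cH=\bigoplus_{N>0}\cH_N$ as the space of bound states.

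\section{Dynamical supersymmetry}

\subsection{The generators}

Define
\[
p(\rho)=\rho\left(\rho+\frac m2-1\right)-c,\qquad
C_{ij}=S_{ik}S_j{}^k+\left(\frac m2-1\right)S_{ij}+c\,\eta_{ij}.
\]
The tensor $C_{ij}$ is symmetric, because $[S_{ik},S_j{}^k]=(2-m)S_{ij}$. We call $S$ a \emph{monopole module} if, for some $c$,
\begin{equation}\label{quadratic}
C_{ij}=0\quad\text{on }S\text{ for all }i,j.
\end{equation}
In terms of the matrix $\mathbf S=(S_{ij})$, this says that
\begin{equation}\label{factor}
\left(\rho+\frac m2-1-\mathbf S\right)(\rho+\mathbf S)=p(\rho)\qquad(\rho\in\C).
\end{equation}
We shall use \eqref{factor} together with the formula
\begin{equation}\label{Kts}
K_j(t^\rho s)=2t^\rho y^k(\rho\,\eta_{kj}+S_{kj})s\qquad(s\in S).
\end{equation}
Put $U_i=(T-1)\partial_i-S_{ij}\partial^j$ and
\[
Q=t^{-1}\partial^2,\qquad Q_i=t^{-1}(y_i\partial^2-2U_i),\qquad
\bar Q=t^{-1}\left(y^2\partial^2-4y^iU_i+4p(E)\right).
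\]

\begin{lemma}\label{Bformula}
For any gauge module and any $c$, we have $B=\frac14(Q+\bar Q)+R^{-1}y^iy^jC_{ij}$.
\end{lemma}

\begin{proof}
Since $y^iG_i=y^2E$ and $[\partial^i,G_i]=mE$,
\[
\frac{q^2}4\cD^i\cD_i=\frac{q^2}4\partial^2-qG^i\partial_i-\frac{mq}2E+y^2E+G^iG_i,
\qquad y^i\cD_i=y^i\partial_i-\frac{2y^2}qE .
\]
Moreover $G^i\partial_i=Ey^i\partial_i-y^iS_{ij}\partial^j$ and $G^iG_i=y^2(E^2-c)+y^iy^jC_{ij}$. Substitution in \eqref{polar} gives
\[
RB=q\left(\frac q4\partial^2-y^iU_i+p(E)\right)+y^iy^jC_{ij}.
\]
Divide by $R=tq$.
\end{proof}

\begin{lemma}\label{commutators}
Assume \eqref{quadratic}. Then $Q$, $Q_i$, $\bar Q$ supercommute with one another, and
\begin{align}
[P_j,Q]&=0,&[P_j,Q_i]&=\eta_{ij}Q,&[P_j,\bar Q]&=2Q_j,\label{PQ}\\
[K_j,Q]&=2Q_j,&[K_j,Q_i]&=\eta_{ij}\bar Q,&[K_j,\bar Q]&=0,\label{KQ}\\
[Q,t]&=0,&[Q,ty_i]&=2P_i,&[Q,ty^2]&=4(T-Z).\label{Qt}
\end{align}
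\end{lemma}

\begin{proof}
Relations \eqref{PQ} are immediate, and \eqref{Qt} follows from $[\partial^2,y_i]=2\partial_i$ and $[\partial^2,y^2]=4y^k\partial_k+2m$. These formulae also give $[\partial^2,K_j]=4U_j-4y_j\partial^2$. As $[K_j,t^{-1}]=-2y_jt^{-1}$, we obtain $[K_j,Q]=2Q_j$.

The operators $Q,Q_i,\bar Q$ have $\operatorname{ad}Z$-eigenvalues $1,0,-1$, and they transform under the $J_{jk}$ as their indices indicate. The Jacobi identity therefore yields
\[
[P_k,[K_j,Q_i]]=-2[J_{jk},Q_i]+2\eta_{ik}Q_j=2\eta_{ij}Q_k .
\]
So $O_{ij}=[K_j,Q_i]-\eta_{ij}\bar Q$ supercommutes with every $P_k$, and its coefficients do not depend on $y$. It is homogeneous of degree zero in $y$, so it contains no $\partial_k$ either. It is thus determined by its values on the functions $t^\rho s$. By \eqref{Kts} and \eqref{factor},
\[
[K_j,Q_i](t^\rho s)=2t^{-1}U_iK_j(t^\rho s)=4p(\rho)\eta_{ij}t^{\rho-1}s=\eta_{ij}\bar Q(t^\rho s).
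\]
Hence $O_{ij}=0$. Next, $[P_k,[K_j,\bar Q]]=-2\eta_{jk}\bar Q+2[K_j,Q_k]=0$. Thus $[K_j,\bar Q]$ has coefficients independent of $y$. As it has degree one in $y$, it vanishes. This proves \eqref{KQ}.

Finally, $[Q,t^{-1}y_i\partial^2]=2t^{-2}\partial_i\partial^2$ and $[Q,t^{-1}U_i]=t^{-2}\partial_i\partial^2$, so $[Q,Q_i]=0$. Applying $\operatorname{ad}K_j$ gives $2[Q_j,Q_i]+\eta_{ij}[Q,\bar Q]=0$. The even value $i=j=1$ shows that $[Q,\bar Q]=0$, and then $[Q_j,Q_i]=0$. Applying $\operatorname{ad}K_j$ to $[Q,\bar Q]=0$ gives $[Q_j,\bar Q]=0$.
\end{proof}

Let $e,\bar e$ and $f,\bar f$ be pairs of even isotropic vectors with $\langle e,\bar e\rangle=\langle f,\bar f\rangle=1$, orthogonal to each other and to $V$. Put $W=V\oplus\C e\oplus\C\bar e$. We identify $\fl$ with $osp(W)$ by
\[
J_{ij}=v_i\wedge v_j,\qquad Z=e\wedge\bar e,\qquad P_i=e\wedge v_i,\qquad K_i=2v_i\wedge\bar e .
\]
The complexification $\fg=osp(W\oplus\C f\oplus\C\bar f)$ of $osp(2,D+1|2n)$ has the grading
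\[
\fg_{-1}=\bar f\wedge W,\qquad\fg_0=\C(f\wedge\bar f)\oplus\fl,\qquad\fg_{+1}=f\wedge W .
\]

\begin{theorem}\label{dynamical}
Let $S$ be a gauge module and $c\in\C$. The action of $\fl$ on sections of $\cS$ extends to an action of $\fg$ by differential operators, with $B$ in its image, if and only if \eqref{quadratic} holds. In that case an extension is given by $f\wedge\bar f\mapsto T$ and
\[
\begin{aligned}
f\wedge e&\mapsto t,& f\wedge v_i&\mapsto ty_i,& -2f\wedge\bar e&\mapsto ty^2,\\
-2\bar f\wedge e&\mapsto Q,\qquad& -2\bar f\wedge v_i&\mapsto Q_i,\qquad& 4\bar f\wedge\bar e&\mapsto\bar Q .
\end{aligned}
\]
\end{theorem}

\begin{proof}
Assume \eqref{quadratic}, and call the resulting linear map $\pi$. It is $\fg_0$-equivariant, by \eqref{lorentz} on $\fg_{+1}$ and by \eqref{PQ}, \eqref{KQ} on $\fg_{-1}$. Both $\pi(\fg_{+1})$ and $\pi(\fg_{-1})$ are abelian. The elements $Y\in\fg_{-1}$ with $[\pi Y,\pi Y']=\pi[Y,Y']$ for all $Y'\in\fg_{+1}$ form an $\fl$-submodule. It contains $\bar f\wedge e$ by \eqref{Qt}, and so it is all of $\fg_{-1}$. Thus $\pi$ is a representation over the chart. By Lemma \ref{Bformula}, $B=\frac14(Q+\bar Q)$. This globally defined operator generates $\pi(\fg_{-1})$ under $\fl$, while $\pi(\fg_{+1})$ is spanned by $R$ and the $X^a$. So all the operators are globally defined.

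Conversely, suppose an extension exists. Each $\operatorname{ad}P_i$ is nilpotent on $\fg$, so the coefficients of $B$ are polynomial in $y$. By Lemma \ref{Bformula}, the homogeneous quadratic $y^iy^jC_{ij}$ is then divisible by $1+y^2$. A nonzero multiple of $1+y^2$ is never homogeneous, since $y^2$ is not a zero divisor. Hence $y^iy^jC_{ij}=0$, and $C_{ij}=0$ by symmetry.
\end{proof}

For trivial $S$ these operators span the algebra of \cite{Z}. From now on $S$ is a monopole module, $c$ is the constant in \eqref{quadratic}, and we identify $\fg$ with its image.

\subsection{Magnetic charge}

Let $u,\bar u\in V$ be even isotropic vectors with $\langle u,\bar u\rangle=1$, and let $V'$ be their orthogonal complement. The operator $z=S_{u\bar u}$ is diagonalisable, with eigenvalues in $\frac12\Z$. They are congruent modulo $\Z$ because $S$ is irreducible.

\begin{lemma}\label{charge}
The absolute values of the eigenvalues of $z$ have a maximum $\mu$, and $p(\mu)=0$.
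\end{lemma}

\begin{proof}
The operators $S_{uv}$ $(v\in V')$ supercommute and raise the eigenvalue of $z$ by one. The odd ones have square zero. The even ones come from $so(D-1)$, and so are locally nilpotent. Any eigenvector of $z$ can therefore be raised to an eigenvector $s\neq0$ killed by all of them. If $zs=xs$, then $0=C_{\bar uu}s=-p(x)s$. Thus $z$ has a largest eigenvalue, which is a root of $p$. Interchanging $u$ and $\bar u$ gives the same for $-z$.
\end{proof}

We call $\mu$ the \emph{magnetic charge}. It does not depend on the pair $u,\bar u$, as all unordered pairs are conjugate under $SO(D-1,\C)$. The roots of $p$ are $\mu$ and $1-\frac m2-\mu$, and their difference is an integer exactly when $D$ is odd. Let $\sigma$ be the largest root in $\mu+\Z_+$. The number in \eqref{tau} is then $\tau=\sigma+\frac m2$, and
\begin{equation}\label{nonzero}
p(\sigma)=0,\qquad p(\sigma+l)\neq0\quad(l=1,2,\dots).
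\end{equation}

\begin{lemma}\label{global}
For $s\in S$, the function $t^\sigma s$ extends to a section of $\cS$ over $\R^{D|2n}_*$, and it generates a finite dimensional $so(1,D)$-module.
\end{lemma}

\begin{proof}
Since $t^{\sigma-\mu}$ is a polynomial in $R$ and $X^D$, it suffices to treat $t^\mu s$. Write $K_u$, $y_u$, $\partial_u$ for the contractions with $u$, and let $A=S_{uj}y^j$. The derivative $\partial_u$ kills both $y_u$ and $A$. By induction on $l$,
\[
K_u^{\,l+1}(t^\mu s)=2^{l+1}t^\mu\prod_{x=\mu-l}^{\mu}(xy_u-A)\,s,
\]
where $x$ increases in steps of one. Now $A$ is $y_uz$ plus terms which raise the eigenvalue of $z$, and these eigenvalues lie in $\{-\mu,-\mu+1,\dots,\mu\}$. Hence the product vanishes for $l=2\mu$. The even part of $V$ is spanned by isotropic vectors, the even $K_i$ commute, and $P_i(t^\mu s)=0$. By the Poincar\'e--Birkhoff--Witt theorem, $t^\mu s$ generates a finite dimensional $so(1,D)$-module.

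Consequently the space $\Sigma=\U(\fl)t^\mu S$ of functions on the chart is locally finite under $so(1,D)$, and is a module for the pair $(\fl,\Spin_0(1,D))$. Evaluation at $o$ is a map $\Sigma\to S$ which is equivariant for the isotropy algebra, and hence for the connected isotropy group. Frobenius reciprocity gives an $\fl$-map $\iota$ from $\Sigma$ to global analytic sections with $(\iota F)(o)=F(o)$. Applying products of $Z$ and the $P_i$, we see that $\iota F$ and $F$ have the same Taylor series at $o$. So they agree on the chart.
\end{proof}

\subsection{Polynomial sections}

Define
\[
\cM_0=\U(\fl)\,t^\sigma S,\qquad\cM_k=(\fg_{+1})^k\cM_0,\qquad\cM=\bigoplus_{k\ge0}\cM_k .
\]
Each element of $\cM_k$ is $t^{\sigma+k}$ times an $S$-valued polynomial in $y$, so $T$ acts on $\cM_k$ by $k+\tau$. From the definitions,
\begin{equation}\label{lower}
Q(t^\rho s)=Q_i(t^\rho s)=0,\qquad B(t^\rho s)=\tfrac14\bar Q(t^\rho s)=p(\rho)t^{\rho-1}s .
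\end{equation}
Thus $\fg_{-1}$ kills $t^\sigma S$, and therefore $\cM_0$. It follows that $\cM$ is a $\fg$-module, with $\fg_{-1}\cM_k\subset\cM_{k-1}$.

By Lemma \ref{global}, $\cM_k$ consists of global sections and is a sum of finite dimensional $so(1,D)$-modules. The eigenvalues of $Z$ on it are at most $\sigma+k$, which allows only finitely many highest weights. So \emph{each $\cM_k$ contains only finitely many $\Spin(D)$-types}, possibly with infinite multiplicities.

\begin{proposition}\label{irred}
If $\tau>0$, then each $\cM_k$ is an irreducible $\fl$-module and $\cM$ is an irreducible $\fg$-module.
\end{proposition}

\begin{proof}
Let $L_k=\U(\fl)t^{\sigma+k}S\subset\cM_k$. Applying suitable $P_i$ to a nonzero element of $\cM_k$ produces a nonzero $t^{\sigma+k}s$. As $S$ is irreducible, every nonzero submodule of $\cM_k$ contains $L_k$. We show by induction that $L_k=\cM_k$, the case $k=0$ being the definition.

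Suppose $\cM_k=L_k$ and put $\rho=\sigma+k+1$. Since $[\fl,\fg_{+1}]\subset\fg_{+1}$, the $\fl$-module $\cM_{k+1}$ is generated by the sections
\[
t^\rho s,\qquad t^\rho y_is,\qquad t^\rho y^2s\qquad(s\in S).
\]
Those of the first kind lie in $L_{k+1}$. By \eqref{factor} and \eqref{nonzero} the matrix $\rho+\mathbf S$ is invertible, so \eqref{Kts} shows that those of the second kind lie in $L_{k+1}$. So do those of the third kind, because
\[
K^i(t^\rho y_is)=(m+2\rho-2)\,t^\rho y^2s=2(k+\tau)\,t^\rho y^2s
\]
and $k+\tau\neq0$. This proves the first assertion.

A nonzero $\fg$-submodule of $\cM$ is stable under $T$, so it contains some $\cM_k$. By \eqref{lower} and \eqref{nonzero} it then contains $t^\sigma S$, which generates $\cM$.
\end{proof}

\section{Solution of the Kepler problem with a monopole}

\subsection{Separation of variables}

In this subsection $\tau$ is arbitrary. The first lemma is a form of the imprimitivity theorem.

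\begin{lemma}\label{complete}
Let $\Gamma'\subset\Gamma$ be a subspace stable under $so(D)$ and under multiplication by all $X^a/R$. If the values of its elements at $o$ span $S$, then $\Gamma'=\Gamma$.
\end{lemma}

\begin{proof}
For $a\le D$ we have $\omega^a=(1-\xi^b\xi_b)^{-1/2}X^a/R$. So both $\xi$ and $\omega$ are polynomial in the $X^a/R$, and they preserve $\Gamma'$. The values of $\Gamma'$ at the north pole of $\mathbb S^{D-1}$ form a $\Lambda[\xi]$-submodule of $\Lambda[\xi]\otimes S$ that maps onto $S$. Since the $\xi^a$ generate a nilpotent ideal, this submodule is the whole fibre.

Given $w\in\Gamma$, we can thus find a finite dimensional $\Spin(D)$-submodule $A\subset\Gamma'$ whose values span a homogeneous subbundle containing the values of $w$. The evaluation map from $\mathbb S^{D-1}\times A$ onto this subbundle has an equivariant splitting. So $w$ is the image of a $\Spin(D)$-finite function $\mathbb S^{D-1}\to A$. Such a function is polynomial in $\omega$, whence $w\in\Gamma'$.
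\end{proof}

Put $F_k=R^{-\sigma-k}\cM_k\subset\Gamma$ and $\nu_k=k+\tau-\frac12$.

\begin{lemma}\label{angular}
We have $F_0\subset F_1\subset\cdots$ and $\bigcup_kF_k=\Gamma$. The operator $\Omega$ preserves $F_k$, and its minimal polynomial there is $\prod_{l=0}^k(x-\nu_l^2)$.
\end{lemma}

\begin{proof}
Multiplication by $R$ or $X^a$ maps $\cM_k$ into $\cM_{k+1}$. This gives the inclusions, and shows that Lemma \ref{complete} applies to the union. By \eqref{Omega} and $B\cM_k\subset\cM_{k-1}$, we have $(\nu_k^2-\Omega)F_k\subset F_{k-1}$, where $F_{-1}=0$. So the stated polynomial annihilates $F_k$. Fix $s\neq0$ and let $w_l=R^{-\sigma-l}t^{\sigma+l}s$. By \eqref{lower},
\[
(\nu_l^2-\Omega)w_l=p(\sigma+l)\,w_{l-1}.
\]
By \eqref{nonzero}, the span of the vectors $\Omega^jw_k$ $(j\ge0)$ contains the independent vectors $w_0,\dots,w_k$. The minimal polynomial thus has degree at least $k+1$.
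\end{proof}

For $\nu\ge0$ and $j\in\Z_+$, let
\[
\Gamma_\nu=\{w\in\Gamma:\Omega w=\nu^2w\},\qquad\phi_{\nu,j}(R)=R^\nu e^{-R}L_j^{2\nu}(2R),
\]
where $L_j^{2\nu}$ is the Laguerre polynomial. The space $\Gamma_\nu$ is nonzero exactly when $\nu=|\nu_k|$ for some $k$, and it lies in $F_k$ for the largest such $k$.

\begin{lemma}\label{radial}
For $N>0$,
\[
\cH_N=\bigoplus_{\nu+j+\frac12=N}R^{1-d/2}\phi_{\nu,j}(R)\,\Gamma_\nu .
\]
\end{lemma}

\begin{proof}
Put $\psi=R^{d/2-1}\Phi$ and $\vartheta=R\,\partial/\partial R$. By \eqref{Omega}, the equation $h\Phi=N\Phi$ becomes
\[
(\vartheta^2-R^2+2NR-\Omega)\psi=0 .
\]
Let $\mathcal L_\nu=\vartheta^2-R^2+2NR-\nu^2$. The scalar solutions of $\mathcal L_\nu\phi=0$ that are bounded near $0$ are the multiples of
\[
R^\nu e^{-R}\,{}_1F_1\left(\nu+\tfrac12-N;\,2\nu+1;\,2R\right).
\]
This function grows exponentially unless $j=N-\nu-\frac12\in\Z_+$, when it is proportional to $\phi_{\nu,j}$. In particular the right hand side of the lemma lies in $\cH_N$.

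Conversely, let $\Phi\in\cH_N$ be $\Spin(D)$-finite. By Lemma \ref{angular}, $\psi$ takes values in a finite dimensional $\Omega$-stable subspace of $\Gamma$. After projecting to a generalised eigenspace we may assume $\Omega=\nu^2+A$ with $A$ nilpotent. The roots in Lemma \ref{angular} are at most double, and $0$ is at most simple. So $A^2=0$, and $A=0$ if $\nu=0$. It remains to show that $A\psi=0$ when $\nu>0$.

We have $\mathcal L_\nu\psi=A\psi$ and $\mathcal L_\nu(A\psi)=0$. If $A\psi\neq0$, then $A\psi=\phi_{\nu,j}w$ with $w\neq0$. A linear functional taking the value $1$ at $w$ turns $\psi$ into a bounded scalar function $\chi$ with $\mathcal L_\nu\chi=\phi_{\nu,j}$. Then $\vartheta^2\chi$, and hence also $\vartheta\chi$, is $O(1+R^2)$. The functions $\phi_{\nu,j}$ and $\vartheta\phi_{\nu,j}$ vanish at $0$ and decay exponentially at infinity. Integration by parts therefore gives the contradiction
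\begin{equation}\label{parts}
0<\int_0^\infty\phi_{\nu,j}\,\mathcal L_\nu\chi\,\frac{dR}R=\int_0^\infty\chi\,\mathcal L_\nu\phi_{\nu,j}\,\frac{dR}R=0 .
\end{equation}

Finally let $\Phi\in\cH_N$ be arbitrary. The $\Spin(D)$-isotypic projections commute with $h$ and preserve \eqref{bounded}. So every isotypic component of $\Phi$ lies in the right hand side. That space contains only finitely many $\Spin(D)$-types, because each $F_k$ does. By the Peter--Weyl theorem, $\Phi$ is the finite sum of its components.
\end{proof}

\subsection{The module of bound states}

Consider the automorphism $\gamma=e^{-\operatorname{ad}R}e^{-\frac12\operatorname{ad}B}$ of $\fg$. It fixes $\fk$, and \eqref{sl2} gives
\[
\gamma(T)=e^{-\operatorname{ad}R}\left(T-\tfrac12B\right)=T+R-\tfrac12(B+2T+R)=h .
\]
The centraliser of $h$ is thus $\C h\oplus\gamma(\fl)$. The subalgebra $\gamma(\fl)$ is the complexified hidden symmetry algebra $osp(D+1|2n)$.

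\begin{theorem}\label{main-rep}
Let $S$ be a monopole module with $\tau>0$.
\begin{enumerate}
\item We have $\cH=e^{-R}\cM$, and this is an irreducible $osp(2,D+1|2n)$-module.
\item We have $\cH=\bigoplus_{k\ge0}\cH_{k+\tau}$, and $\cH_{k+\tau}=e^{-R}e^{-B/2}\cM_k$ is an irreducible $osp(D+1|2n)$-module.
\item Suppose $S$ has highest weight $\lambda$ for some Borel subalgebra $\mathfrak b$ of $\fh$. Then $\cH$ has highest weight $(-\tau,\sigma,\lambda)$, and $\cH_{k+\tau}$ has highest weight $(k+\sigma,\lambda)$.
\end{enumerate}
In (3) the Borel subalgebras are the images under $\gamma$ of $\fg_{-1}+\C T+\mathfrak b'$ and of $\mathfrak b'=\sum_i\C P_i+\C Z+\mathfrak b$. The entries preceding $\lambda$ are the eigenvalues of $-h$ and $\gamma(Z)$ in the first case, and of $\gamma(Z)$ in the second.
\end{theorem}

\begin{proof}
Since $B$ is locally nilpotent on $\cM$, the map $\mathcal C=e^{-R}e^{-B/2}$ is a bijection from $\cM$ to $e^{-R}\cM$. It satisfies $\mathcal CY=\gamma(Y)\mathcal C$ for $Y\in\fg$. In particular $h$ acts on $\mathcal C\cM_k$ by $k+\tau$.

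As $2\tau$ is a positive integer, all $\nu_l$ are non-negative. Also $\cM_l=R^{1-d/2+\nu_l}F_l$. So every element of $e^{-R}\cM$ satisfies \eqref{bounded}, and $\mathcal C\cM_k\subset\cH_{k+\tau}$. On the other hand $\Gamma_{\nu_l}\subset F_l$, whence
\[
R^{1-d/2}\phi_{\nu_l,j}\,\Gamma_{\nu_l}\subset e^{-R}\,\C[R]\,\cM_l\subset e^{-R}\cM .
\]
By Lemma \ref{radial}, $\cH\subset e^{-R}\cM$. Hence $\cH=\mathcal C\cM$ and $\cH_{k+\tau}=\mathcal C\cM_k$. Parts (1) and (2) now follow from Proposition \ref{irred}. If $s$ is a highest weight vector of $S$, then \eqref{lorentz} and \eqref{lower} show that $\mathcal C(t^\sigma s)$ and $\mathcal C(t^{\sigma+k}s)$ are highest weight vectors with the weights given in (3).
\end{proof}

\subsection{The spectrum}

We say that $H$ has a \emph{Jordan block} if, for some $\cE<0$, there is a section $\Psi$ satisfying \eqref{bounded} such that $(H-\cE)\Psi$ is a nonzero bound state of energy $\cE$.

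\begin{theorem}\label{main-spec}
Let $S$ be any monopole module.
\begin{enumerate}
\item The bound state energies are the numbers $-1/(2N^2)$ with $N\in\tau+\Z_+$ and $N>0$. The eigenspaces are given by Lemmas \ref{tilt} and \ref{radial}.
\item The space $\cH$ is stable under $\fg$ if and only if $\tau>0$.
\item The Hamiltonian has a Jordan block if and only if $\tau\le0$.
\item Let $S$ be trivial and $d=1-2\kappa$ with $\kappa\in\Z_+$. Then $\tau=1$, and the energy $-1/(2N^2)$, $N=1,2,\dots$, has multiplicity $\alpha_{\kappa+N}-\alpha_{\kappa-N}$. Here $\alpha_l=0$ for $l<0$, and
\[
\sum_{l\ge0}\alpha_lx^l=\frac{(1+x)^{2n+1}}{(1-x)^D}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{radial}, $\cH_N\neq0$ exactly when $N=|\nu_l|+j+\frac12$ for some $l,j\in\Z_+$. Since $2\tau\in\Z$, these are the positive elements of $\tau+\Z_+$.

(2) For $\tau>0$ use Theorem \ref{main-rep}. Let $\tau\le0$. Then $\nu_{1-2\tau}=-\nu_0>0$, so by Lemma \ref{angular} the subspace $\Gamma'=\bigoplus_\nu\Gamma_\nu$ of $\Gamma$ is proper. It is stable under $\fk$ and contains $F_0$. If $\cH$ were stable under multiplication by the $X^a$, Lemma \ref{radial} would make $\Gamma'$ stable under the $X^a/R$. This contradicts Lemma \ref{complete}.

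(3) Write $H=H_0+\Omega/(2R^2)$, where $H_0$ is radial. For all $\nu>0$, the function $g_\nu=R^{1-d/2+\nu}e^{-R/(\nu+1/2)}$ satisfies
\[
\left(H_0+\frac{\nu^2}{2R^2}\right)g_\nu=\cE(\nu)g_\nu,\qquad\cE(\nu)=-\frac1{2(\nu+\frac12)^2}.
\]
Let $\tau\le0$ and $\nu=\frac12-\tau$. By Lemma \ref{angular} there are $0\neq w\in\Gamma_\nu$ and $w'\in\Gamma$ with $\Omega w'=\nu^2w'+2\nu w$. The section $\Psi=g_\nu w'+(\partial g_\nu/\partial\nu)w$ satisfies \eqref{bounded}. Differentiating the displayed equation in $\nu$ gives $(H-\cE(\nu))\Psi=\cE'(\nu)g_\nu w\neq0$, so $H$ has a Jordan block.

If $\tau>0$, then $\Omega$ is diagonalisable on $\Gamma$. Suppose there is a Jordan block. Rescale it as in Lemma \ref{tilt}, project to a $\Spin(D)$-type, and take a suitable coordinate in an eigenbasis of $\Omega$. This yields a bounded $\chi$ with $\mathcal L_\nu\chi=R^2\phi_{\nu,j}$, which contradicts \eqref{parts}. The boundary terms at $0$ vanish also for $\nu=0$: there $\vartheta\phi_{0,j}\to0$, while $\vartheta^2\chi=O(R)$ and the boundedness of $\chi$ force $\vartheta\chi\to0$.

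(4) Here $\mu=c=0$, and \eqref{tau} gives $\tau=1$. Let $\mathcal P_l$ be the space of functions that are homogeneous polynomials of degree $l$ in $X$ and $R$. As $\C[X,R]$ is free over $\C[X]$ with basis $1,R$, we have $\dim\mathcal P_l=\alpha_l$. Since $\fg_{-1}$ kills the constants, $B\mathcal P_l\subset\mathcal P_{l-1}$. By Lemma \ref{complete}, the spaces $R^{-l}\mathcal P_l$ form an exhaustive filtration of $\Gamma$. Its $l$-th quotient has dimension $\alpha_l-\alpha_{l-1}$, and by \eqref{Omega} the operator $\Omega$ acts on it by $(l-\kappa-\frac12)^2$. As $\Omega$ is diagonalisable, Lemma \ref{radial} gives
\[
\dim\cH_N=\sum_{\nu\le N-\frac12}\dim\Gamma_\nu
=\sum_{l=\kappa+1-N}^{\kappa+N}(\alpha_l-\alpha_{l-1})
=\alpha_{\kappa+N}-\alpha_{\kappa-N}.\qedhere
\]
\end{proof}

\begin{corollary}\label{finite}
Let $S$ be a finite dimensional monopole module. The bound states form an irreducible $osp(2,D+1|2n)$-module unless $S$ is trivial and $D-2n\in\{0,-2,-4,\dots\}$. In the excluded case they are not stable under the dynamical superalgebra.
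\end{corollary}

\begin{proof}
If $n=0$, then $\tau>0$ by \eqref{tau}. If $n\ge1$ and $S$ is nontrivial, then $\tau\ge2$ by Proposition \ref{list}. For trivial $S$, \eqref{tau} gives $\tau\le0$ exactly when $d$ is even and $d\le0$. Now apply Theorems \ref{main-rep} and \ref{main-spec}.
\end{proof}

\begin{remark}\label{two}
The assumption $D\ge3$ served only to construct and study nontrivial bundles. For trivial $S$ one may set $\mu=c=0$, Lemma \ref{global} is obvious, and Theorems \ref{main-rep} and \ref{main-spec} hold for $D=2$ with the same proofs. If $S$ is trivial and $d\ge2$, then $\sigma=0$ and $\cM_k=\mathcal P_k$, and we recover the module, the spectrum and the multiplicities $\alpha_k$ of \cite{Z}. For $n=0$ we recover the highest weights found in \cite{MZ,M2}.
\end{remark}

\begin{remark}
Here are two small examples. On $\R^{3|2}$ without a monopole, the ground states are $Re^{-R}$ and the five functions $X^ae^{-R}$. They have energy $-\frac12$ and form the natural module of $osp(4|2)$. On $\R^{2n+3|2n}$ with $n\ge1$, the natural module of $osp(2n+2|2n)$ is a monopole module with $\mu=c=1$, and the energies are $-1/(2N^2)$ for $N=2,3,\dots$.
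\end{remark}

\appendix
\section{Monopole modules}

We determine the finite dimensional solutions of \eqref{quadratic} and exhibit some infinite dimensional ones. The method, evaluation on a highest weight vector, was used for Lie algebras in \cite{M3,KK}. Identity \eqref{quadratic} also governs linear evaluation modules of orthosymplectic Yangians \cite{FIKK}. The list below is therefore closely related to the results on linear highest weights in \cite{MR,Mo}; we give a direct derivation.

Put $M=D-1$ and $r=\lfloor M/2\rfloor$. Choose in $V$ mutually orthogonal hyperbolic pairs, first $n$ odd ones and then $r$ even ones. The ordering $\delta_1,\dots,\delta_n,\epsilon_1,\dots,\epsilon_r$ of their weights defines a Borel subalgebra of $\fh$. Let $L(\lambda)$ be the irreducible module with highest weight $\lambda=\sum b_j\delta_j+\sum a_i\epsilon_i$. Set
\[
(x_1,\dots,x_{n+r})=(-b_1,\dots,-b_n,a_1,\dots,a_r),
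\]
and append $x_{n+r+1}=0$ if $M$ is odd. Let $V_l$ be the orthogonal complement of the first $l-1$ pairs, and $m_l$ its superdimension.

\begin{lemma}\label{criterion}
The module $L(\lambda)$ satisfies \eqref{quadratic} for some $c$ if and only if any two consecutive entries obey
\begin{equation}\label{steps}
x_l=x_{l+1}\qquad\text{or}\qquad x_l+x_{l+1}=1-\tfrac12m_{l+1}.
\end{equation}
The constant $c$ is then determined by $p(x_1)=0$.
\end{lemma}

\begin{proof}
Let $s$ be a highest weight vector, and let $I\subset\U(\fh)$ be the span of the $C_{ij}$, which is stable under the adjoint action. Then $I$ kills $L(\lambda)$ if and only if $Is=0$. The space $Is$ is stable under the Borel subalgebra, so it contains $s$ if it is nonzero. Hence it suffices to test the weight zero components of $C$ on $s$.

Put $c_1=c$ and $c_{l+1}=c_l-\frac12(m_l-m_{l+1})x_l$. Let $C^{(l)}$ be the tensor $C$ formed for $osp(V_l)$ with the constant $c_l$, and let $u,\bar u$ be the $l$-th pair. For indices $i,j$ belonging to $V_{l+1}$ we have $S_{iu}s=0$ and
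\[
[S_{iu},S_{j\bar u}]=-\eta_{ij}S_{u\bar u}-\langle u,\bar u\rangle S_{ij}.
\]
Thus the $l$-th pair contributes $-\frac12(m_l-m_{l+1})(x_l\eta_{ij}+S_{ij})s$ to $S_{ik}S_j{}^ks$; the factor $\frac12(m_l-m_{l+1})=\pm1$ is the sign due to its parity. This shows that $C^{(l)}_{ij}s=C^{(l+1)}_{ij}s$. Also, as in Lemma \ref{charge},
\[
C^{(l)}_{\bar uu}s=\langle\bar u,u\rangle\left(c_l-x_l\left(x_l+\tfrac12m_l-1\right)\right)s .
\]
If $M$ is odd there is one more weight zero component, which acts on $s$ by $c_{n+r+1}$. So \eqref{quadratic} holds if and only if $c_l=x_l(x_l+\frac12m_l-1)$ for every entry $x_l$. The first of these equations is $p(x_1)=0$. The difference of two consecutive ones is $(x_l-x_{l+1})(x_l+x_{l+1}+\frac12m_{l+1}-1)=0$.
\end{proof}

\begin{proposition}\label{list}
Let $n\ge1$.
\begin{enumerate}
\item Up to parity, the nontrivial finite dimensional monopole modules are the $L(\lambda)$ with
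\[
\lambda=b\,(\delta_1+\dots+\delta_{\min(\mu,n)})+\max(\mu-n,0)\,(\epsilon_1+\dots+\epsilon_{r-1}\pm\epsilon_r),
\]
where $b=\mu+\frac{d-3}2$. For odd $D$, $\mu$ is any integer with $\mu\ge1$ and $b\ge1$. For even $D$, $\mu=n+\frac12$ and the sign is $+$. The magnetic charge is $\mu$, and $\tau=b+1\ge2$.
\item Let $0<\mu\in\frac12\Z$, with $\mu=\frac12$ if $D$ is even. Then $L(\mu\sum_i\epsilon_i-\mu\sum_j\delta_j)$ is an infinite dimensional monopole module of charge $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $L(\lambda)$ be a nontrivial finite dimensional monopole module. Then $b_1\ge\dots\ge b_n\ge0$ are integers and $(a_i)$ is dominant integral for $so(M)$. For $i<r$, condition \eqref{steps} says that $a_i=a_{i+1}$ or $a_i+a_{i+1}=1+i-\frac M2$. Dominance forces $a_1=\dots=a_{r-1}=|a_r|$; put $a=|a_r|$. If $M$ is odd, the appended entry gives $a\in\{0,\frac12\}$. The remaining conditions are
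\begin{gather}
a_1=-b_n\quad\text{or}\quad a_1=b_n+1-\tfrac M2,\label{junction}\\
b_j=b_{j+1}\quad\text{or}\quad b_j+b_{j+1}=\tfrac m2+j-1\qquad(1\le j<n).\label{jumps}
\end{gather}
By \eqref{junction}, either $b_n=a+\frac M2-1>0$ or $b_n=a=0$.

In the first case all $b_j$ are equal, because $\frac m2+j-1\le\frac M2-2<b_n$. This gives the listed weights with $\mu=n+a$. Integrality of $b_n$ forces $a\in\Z$ for even $M$, and $a=\frac12$ for odd $M$. In the second case the sequence $(b_j)$ drops at least once. It drops only once, since $b_j+b_{j+1}$ is non-increasing in $j$ while the right hand side in \eqref{jumps} increases. If the drop follows the $j$-th entry, then $b_j=\frac m2+j-1$. So $M$ is even, and we obtain the listed weight with $\mu=j<n$.

Conversely, the listed weights satisfy \eqref{steps}. For $M\ge3$, Kac's criterion \cite{K} states that a weight which is dominant integral for the even subalgebra gives a finite dimensional module exactly when $a_i=0$ for all $i>b_n$. This holds here, as $a>0$ implies $b_n\ge r$. For $M=2$ the weights are $b(\sum_j\delta_j\pm\epsilon_1)$, and an automorphism of $\fh$ interchanges the two signs. With the minus sign, $\lambda$ is orthogonal to all $\delta_j-\epsilon_1$, so it is unchanged by the odd reflections which move $\epsilon_1$ to the front. For that ordering, Kac's criterion is just dominance and integrality for $sp(2n)$.

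The roots of $p$ are $x_1=-b<0$ and $b+1-\frac m2=\mu$. By Lemma \ref{charge} the charge is $\mu$. Hence $\sigma=\mu$ and $\tau=b+1$.

(2) These weights satisfy \eqref{steps}. For $\mu=\frac12$ the module is generated by the vacuum in the Fock space of the Clifford--Weyl algebra of $V$, which is a sum of spin representations of $so(M)$. In general the module is a subquotient of the $2\mu$-th tensor power of this one. It is therefore a gauge module, and the eigenvalues of $z$ lie in $[-\mu,\mu]$. The value $\mu$ is attained on the highest weight vector. The dimension is infinite because the $b_j$ are negative.
\end{proof}

\end{document}
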